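\documentclass[aps,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact relaxation spectrum of the relativistic ideal gas
in a moving reference frame}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neither the equilibrium fluctuations nor the Brownian kinetics of a moving
relativistic ideal gas can be reduced to those of a resting gas by any
transformation of temperature. The true law of relaxation is found in two
cases. For massless particles in two or more dimensions the spectrum is
obtained exactly, for every velocity $V$ of the observer and every wave
number. In 3D the slowest rate is $3\gamma\beta\sqrt{1-V^2}(1+2V)/(4+5V)^2$,
and the propagator and correlation times are also derived. For 1D particles
of any mass each discrete mode is mapped onto a mode of a resting gas, at a
temperature which depends on the mode.
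\end{abstract}

\maketitle

The {\it thermalization} of fast particles, the foundations of
{\it relativistic thermodynamics}, and the {\it causality} of diffusion have
all been studied by means of the relativistic Brownian motion \cite{DH}.
Its simplest model is the process of Debbasch, Mallick, and Rivet \cite{DMR}.
Zygad\l{}o \cite{Z} examined it in a moving reference frame and concluded that
the statistical averages no longer represent the thermodynamical functions.
His argument was one dimensional and relied on one particular law for the
temperature, and the relaxation was characterized by a single correlation
time. The role of simultaneity in such averages is now well understood
\cite{sim}, but the kinetics is known much less completely. The existence of
a spectral gap was proved in Ref.~\cite{Angst}, and Felderhof \cite{F} related
the resting system to the hydrogen atom. Recently Gavassino \cite{G1} found the
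massless spectrum in 1D for all wave numbers $k$, and in 3D for $k=0$.
For $k\ne0$ in 3D he obtained the hydrodynamic mode and the continuum, leaving
the other eigenvalues undetermined. Just these eigenvalues govern the
relaxation seen by a moving observer, for which general bounds are available
\cite{G2,G3}. In the present paper the negative result of Ref.~\cite{Z} is
extended to every dimension and every temperature law. Then the missing
eigenvalues are found exactly, and an exact transformation law is derived for
the massive 1D system.

In the rest frame of the bath the $d$-dimensional model reads
\begin{equation}
\dot{\vec p}_t=-\gamma\vec v+\vec\xi_t,\qquad
\dot{\vec x}_t=\vec v=\vec p/\varepsilon ,
\label{model}
\end{equation}
where $\varepsilon=\sqrt{\vec p^{\,2}+m^2}$, the Gaussian noise has
$\langle\xi^i_t\xi^j_s\rangle=2D\delta^{ij}\delta(t-s)$,
$\gamma/D=\beta=1/T$, and $c=k_B=1$. Below, $\langle\cdot\rangle$ is the
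average with the stationary density $W\propto e^{-\beta\varepsilon}$.
An observer moving along the $x$-axis with velocity $0<V<1$ measures
\begin{equation}
\varepsilon'=\Gamma w\varepsilon,\quad
p_x'=\Gamma(p_x-V\varepsilon),\quad w=1-Vv_x ,
\end{equation}
where $\Gamma=(1-V^2)^{-1/2}$, and $d^dp'=\Gamma w\,d^dp$.
If the particles are counted on the hyperplanes $t-\sigma x={\rm const}$,
the averages become $\langle F\rangle'=\langle w_\sigma F\rangle$ with
$w_\sigma=1-\sigma v_x$, and the density of $\vec p\,'$ is
$W'=w_\sigma W/(\Gamma w)$. Ref.~\cite{Z} corresponds to $\sigma=0$, and the
observer's own simultaneity to $\sigma=V$ \cite{sim}.

Consider first the equilibrium, for either $\sigma$, at fixed $V$ and volume.
Let $U'=\langle\varepsilon'\rangle'$ and $S'=-\langle\ln W'\rangle'$. By parity
\begin{equation}
S'=-\langle\ln W\rangle+\langle w_\sigma\ln(\Gamma w/w_\sigma)\rangle .
\end{equation}
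The usual identification requires an inverse temperature $\beta'(T)$ such that
\begin{equation}
\frac{dS'}{dT}=\beta'\frac{dU'}{dT},\qquad
{\rm Var}'(\varepsilon')\frac{d\beta'}{dT}=-\frac{dU'}{dT}.
\label{thermo}
\end{equation}
Suppose that both relations hold on some interval of $T$. The averages are
analytic in $T$, and the first relation expresses $\beta'$ through them, so
both extend to all large $T$. For $T\to\infty$ the variable $\varepsilon/T$
becomes independent of $\vec v$ and gamma distributed, with mean and variance
$d$. Let $c_n$ be the limit of $\langle(\Gamma w)^n\rangle'$. The identity
$T\,d\langle F\rangle/dT={\rm Cov}(F,\varepsilon/T)$ gives
\begin{gather}
T\,dS'/dT\to d,\qquad dU'/dT\to c_1d,\nonumber\\
{\rm Var}'(\varepsilon')/T^2\to d[(d+1)c_2-c_1^2d].
\end{gather}
Eqs.~(\ref{thermo}) then imply $T\beta'\to1/c_1$ and
$T^2d\beta'/dT\to-c_1/[(d+1)c_2-c_1^2d]$. By l'H\^opital's rule these limits
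are compatible only if $c_2=c_1^2$. This is false, since the limiting $w$ is
not constant. Thus {\it no} temperature law satisfies Eqs.~(\ref{thermo}), for
any $d$ and $m$. A different objection to such laws, based on black-body
radiation, was raised in Ref.~\cite{LM}.

We turn to the kinetics. From now on $T$ is the unit of momentum,
$(\gamma\beta)^{-1}$ is the unit of time and length, and $\mu=m\beta$.
For $\sigma=0$ the moving frame process is only the resting one written in
other variables, so we take $\sigma=V$. Along a trajectory the observer's time
$t'=\Gamma(t-Vx)$ grows as $dt'=\Gamma w\,dt$. The momentum is therefore
Markovian in $t'$ \cite{DMR,DHW}, with the generator
\begin{equation}
{\cal L}'=(\Gamma w)^{-1}{\cal L},\qquad
{\cal L}=\nabla^2-\vec v\cdot\nabla ,
\label{gen}
\end{equation}
where $\nabla=\partial/\partial\vec p$. The operator $-{\cal L}'$ is
self-adjoint with respect to $\langle\cdot\rangle'$, and its quadratic form is
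$\langle|\nabla g|^2\rangle/\Gamma$. The points $\lambda'$ of its spectrum are
the relaxation rates.

No smooth change of the momentum variables brings (\ref{gen}) to the resting
form (\ref{model}), whatever the new $m$, $\gamma$, and $T$. Indeed, the
diffusion matrix transforms as a tensor, so the metric $w\,d\vec p^{\,2}$ would
have to be flat. For $d\ge2$ its scalar curvature is a nonzero multiple of
\begin{equation}
4w\nabla^2w+(d-6)(\nabla w)^2 .
\end{equation}
On the plane $p_x=0$ this equals $(d-6)V^2/\varepsilon^2$, and for $d=6$ it is
nonzero off that plane because
$\nabla^2v_x=-v_x(d+2-3v^2)/\varepsilon^2$. For $d=1$ the noise is additive
only in variables affine in $y=\int\sqrt w\,dp$. The stationary density of $y$
decays with unequal exponents $(1\mp V)^{-1/2}$ as $y\to\pm\infty$, whereas
that of a resting gas is symmetric. The moving frame kinetics thus needs its
own solution.

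A phase space density $e^{-\lambda t+\chi x-\varepsilon/2}\psi(\vec p)$ solves
the kinetic equation of the model (\ref{model}) if $H_\chi\psi=\lambda\psi$,
where \cite{G1}
\begin{equation}
H_\chi=-\nabla^2+v^2/4-(\nabla\cdot\vec v)/2+\chi v_x .
\end{equation}
Here $\lambda=i\omega$ and $\chi=ik$ may be complex. The operator acts in
$L^2(d^dp)$, with the Sobolev space $H^1$ as its form domain. Because
\begin{equation}
e^{-\varepsilon/2}(-{\cal L}-\lambda'\Gamma w)e^{\varepsilon/2}
=H_\chi-\lambda
\label{link}
\end{equation}
for $\lambda=\Gamma\lambda'$ and $\chi=V\lambda$, the moving frame rates are
read off from the spectrum of $H_\chi$ along this line.

Wave packets sent to infinity show \cite{G1} that the spectrum contains the
half-strip $\frac14+\chi[-1,1]+[0,\infty)$, or its two edges if $d=1$.
Outside the half-strip there are only isolated eigenvalues of finite
multiplicity. This follows from Weyl's theorem \cite{RS}, since the half-strip
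contains the numerical range of $-\nabla^2+\frac14+\chi v_x$ and the rest of
$H_\chi$ is relatively form compact. In the moving frame the continuum is
therefore $[\lambda'_c,\infty)$, where, for all $m$ and $d$,
\begin{equation}
\lambda'_c=\sqrt q/4,\qquad q=(1-V)/(1+V).
\end{equation}
We introduce
\begin{equation}
\kappa_\pm=(\tfrac14-\lambda\pm\chi)^{1/2},\qquad {\rm Re}\,\kappa_\pm>0 .
\label{kappa}
\end{equation}
This excludes only the two edges of the half-strip, which belong to the
spectrum anyway. In the moving frame
\begin{equation}
2\kappa_+=\sqrt{1-qz},\quad 2\kappa_-=\sqrt{1-z},\quad
z=\lambda'/\lambda'_c .
\label{kz}
\end{equation}

Let now $m=0$ and $d\ge2$. Put $\nu=(d-1)/2$ and
$a_\pm=(\varepsilon\pm p_x)/2$, so that $p_\perp^2=4a_+a_-$. Then
\begin{equation}
\varepsilon(H_\chi-\lambda)=-\varepsilon\nabla^2
+\kappa_+^2a_++\kappa_-^2a_--\nu .
\label{sep}
\end{equation}
The light-cone components $a_\pm$ are the parabolic coordinates of the Coulomb
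problem. It is known that a potential proportional to the polar cosine does not
spoil the separation in them \cite{par}, and $\chi v_x$ is of this type.
Let $Y_l(\vec p_\perp)$ run over a real basis of homogeneous harmonic
polynomials of degree $l$, orthonormal on the unit sphere (for $d=2$ only
$l=0,1$ occur). From $(\nabla a_\pm)^2=a_\pm/\varepsilon$,
$\nabla a_+\cdot\nabla a_-=0$, $\nabla^2a_\pm=\nu/\varepsilon$, and
$2\varepsilon\nabla Y_l\cdot\nabla a_\pm=lY_l$ one has, for $f=f(a_+,a_-)$,
\begin{equation}
\varepsilon\nabla^2(Y_lf)=Y_l\sum_\pm
[a_\pm\partial_{a_\pm}^2+(l+\nu)\partial_{a_\pm}]f .
\end{equation}
By the Laguerre equation the functions
\begin{equation}
\phi=Y_l\prod_\pm e^{-\kappa_\pm a_\pm}
L_{n_\pm}^{(l+\nu-1)}(2\kappa_\pm a_\pm),
\label{phi}
\end{equation}
with $n_\pm=0,1,2,\dots$, satisfy
\begin{gather}
\varepsilon(H_\chi-\lambda)\phi=\nu(A\kappa_++B\kappa_--1)\phi,
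\label{sturm}\\
A=1+(2n_++l)/\nu,\quad B=1+(2n_-+l)/\nu .\nonumber
\end{gather}
They are Lipschitz and decay exponentially, so they lie in $H^1$, and for
$d\ge2$ Eq.~(\ref{sturm}) holds weakly across the origin. Hence $\lambda$ is an
eigenvalue whenever
\begin{equation}
A\sqrt{\tfrac14-\lambda+\chi}+B\sqrt{\tfrac14-\lambda-\chi}=1 .
\label{main}
\end{equation}

There are no other eigenvalues in the domain (\ref{kappa}), even for complex
$\chi$. Let $\psi\ne0$ be an eigenfunction. The bilinear form of $H_\chi$ is
symmetric, so Eq.~(\ref{sturm}) gives, for every $\phi$,
\begin{equation}
(A\kappa_++B\kappa_--1)\int\psi\,\phi\;d^dp/\varepsilon=0 .
\end{equation}
The functions (\ref{phi}) span the products of
$E=e^{-\kappa_+a_+-\kappa_-a_-}$ with all polynomials in $\varepsilon$ and
$\vec p$. If all the integrals vanished, so would all the moments of $\psi E$.
The Fourier transform of $\psi E$ is analytic in a strip, so this would mean
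$\psi=0$. Thus Eq.~(\ref{main}) holds for some $\phi$, and for finitely many
only, since ${\rm Re}\,\kappa_\pm>0$. Moreover
$d^dp/\varepsilon\propto(a_+a_-)^{\nu-1}da_+da_-d\Omega_\perp$. A rotation of
the contours in the Laguerre orthogonality relations then shows that the
$\phi$'s are mutually orthogonal in this bilinear product, with nonzero
squares. Subtracting from $\psi$ its components along the $\phi$'s which obey
(\ref{main}) leaves zero, by the same moment argument. These $\phi$'s therefore
form a basis of the eigenspace.

To solve Eq.~(\ref{main}) let $R=B\kappa_++A\kappa_-$. We have
$1+R=(A+B)(\kappa_++\kappa_-)$ and $\kappa_+^2-\kappa_-^2=2\chi$, whence
\begin{gather}
R=\sqrt{1-2(A^2-B^2)\chi},\nonumber\\
\kappa_\pm=\frac{1+R}{2(A+B)}\pm\frac{(A+B)\chi}{1+R},\nonumber\\
\lambda=\frac14-\frac{(1+R)^2}{4(A+B)^2}-\frac{(A+B)^2\chi^2}{(1+R)^2}.
\label{disp}
\end{gather}
The mode exists precisely when both these $\kappa_\pm$ have positive real
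parts. For $A>B$ this means $B/A<{\rm Re}\,R<A/B$, which for real $k$ is
$|k|<A/(B^2\sqrt{A^2-B^2})$. The modes with $A<B$ follow by reflection of $x$.
In 3D, $A$ and $B$ are positive integers of equal parity, and the pair carries
$\min(A,B)$ eigenfunctions. For $A=B=N$ one gets
\begin{equation}
i\omega=\tfrac14(1-N^{-2})+N^2k^2
\end{equation}
at all real $k$. The exactly diffusive mode of Ref.~\cite{G1} is thus the first
member of an infinite family, with diffusion constants $N^2$. At $k=0$
Eq.~(\ref{disp}) reproduces the known hydrogenic levels.

In the moving frame Eqs.~(\ref{kz}) and (\ref{main}) give all the rates below
the continuum as the roots of
\begin{equation}
A\sqrt{1-qz}+B\sqrt{1-z}=2 .
\label{mov}
\end{equation}
On $[0,1]$ the l.h.s.\ decreases from $A+B\ge2$ to $A\sqrt{1-q}$. So there is
one root $z<1$ if
\begin{equation}
(A^2-2)V<2,
\label{crit}
\end{equation}
and none otherwise. In 3D the infinitely many modes with $A\le2$ survive at
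every velocity. All the modes with a given $A\ge3$ enter the continuum
{\it simultaneously}, at $V=2/7,\,1/7,\,2/23,\dots$.

Apart from the equilibrium ($A=B=1$) one has $A\ge1$ and $A+B\ge2+2/\nu$.
Since $\sqrt{1-qz}\ge\sqrt{1-z}$, the smallest positive root belongs to $A=1$,
$B=1+2/\nu$. In 3D this is $B=3$, and for $r=\sqrt{1-z}$ the squared
Eq.~(\ref{mov}) reads
\begin{equation}
(r-1)[(9-q)r-(3+q)]=0 .
\end{equation}
The root $r=1$ is spurious. The other one gives
$z=12(1+V)(1+2V)/(4+5V)^2$, so in physical units the spectral gap is
\begin{equation}
\lambda_1'=\gamma\beta\,\sqrt{1-V^2}\;\frac{3(1+2V)}{(4+5V)^2}.
\label{gap}
\end{equation}
It differs from the resting value $3\gamma\beta/16$ already in the {\it first}
order in the speed, unlike the Lorentz dilatation. The general estimate
$|d\lambda/d\chi|\le1$ of Ref.~\cite{G3} yields $z\ge3/4$. The exact ratio $z$
grows from $3/4$ to $8/9$. It contains neither $\gamma$ nor $T$, so the
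relaxation spectrum alone determines the speed of the bath.

The same separation gives the 3D transition density
$P'(\vec p\,',t'|\vec p_0{}')$, by the method used for the Coulomb Green
function \cite{DK}. Take $\lambda'=-\zeta<0$ in Eq.~(\ref{kz}), so that
$\kappa_\pm>1/2$. The functions (\ref{phi}) are then a complete orthogonal set
for the measure $d^3p/\varepsilon=2\,da_+da_-d\varphi$, where $\varphi$ is the
azimuth. By Eq.~(\ref{sturm}) the kernel of $(H_\chi-\lambda)^{-1}$ is
\begin{equation}
{\cal G}=\int_0^\infty ds\sum_\phi e^{-s(A\kappa_++B\kappa_--1)}
\phi(\vec p)\phi(\vec p_0),
\end{equation}
with normalized $\phi$'s. The Hille--Hardy formula \cite{E} turns the sum over
each $n_\pm$ into $C_\pm I_l(y_\pm)$, where
\begin{gather}
C_\pm=\frac{\kappa_\pm}{\sinh\kappa_\pm s}\,
e^{-\kappa_\pm(a_\pm+a_{0\pm})\coth\kappa_\pm s},\nonumber\\
y_\pm=2\kappa_\pm\sqrt{a_\pm a_{0\pm}}/\sinh\kappa_\pm s .
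\end{gather}
The remaining sum is the addition theorem \cite{E}
$\sum_{l\in\mathbb Z}I_l(y_+)I_l(y_-)e^{il\alpha}=I_0(|y_++y_-e^{i\alpha}|)$.
Using $(\zeta-{\cal L}')^{-1}=(\zeta\Gamma w-{\cal L})^{-1}\Gamma w$,
Eq.~(\ref{link}), and $\Gamma w\,d^3p=d^3p'$ we obtain
\begin{multline}
\int_0^\infty dt'\,e^{-\zeta t'}P'
=\frac{e^{(\varepsilon_0-\varepsilon)/2}}{4\pi}
\int_0^\infty ds\,e^sC_+C_-\\
\times I_0\bigl(|y_++y_-e^{i(\varphi-\varphi_0)}|\bigr).
\label{prop}
\end{multline}
For $\zeta\to0$ the r.h.s.\ behaves as $e^{-\varepsilon}/(8\pi\Gamma\zeta)$,
which is the correctly normalized $W'/\zeta$.

For $m>0$ the above separation fails, but in 1D another exact structure
appears. Let $0<\lambda'<\lambda_c'$ and $-{\cal L}'g=\lambda'g$. In terms of
the particle rapidity, $p=\mu\sinh\theta$, the column
$\Psi=e^{-\varepsilon/2}(g,\partial_pg)$ obeys
\begin{gather}
\frac{d\Psi}{d\theta}=\frac\mu2(e^\theta M_++e^{-\theta}M_-)\Psi,
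\label{sys}\\
M_\pm=\begin{pmatrix}\mp1/2&1\\ \pm\chi-\lambda&\pm1/2\end{pmatrix},\nonumber
\end{gather}
and $g$ is an eigenfunction exactly when $\Psi\in L^2(dp)$. (Systems of this
form also occur in the theory of the third Painlev\'e equation \cite{FN}.)
Direct multiplication gives $M_\pm^2=\kappa_\pm^2$ and
$M_+M_-+M_-M_+=\kappa_+^2+\kappa_-^2-1$. Define
$e^{2\theta_0}=\kappa_+/\kappa_-$ and
\begin{equation}
X\pm Z=e^{\mp\theta_0}M_\pm .
\end{equation}
Then $XZ+ZX=0$, $X^2=-\ell$, and $Z^2=b^2/4$, where
\begin{equation}
\ell=\frac{1-(\kappa_++\kappa_-)^2}4,\quad
b=\sqrt{1-(\kappa_+-\kappa_-)^2}.
\label{lb}
\end{equation}
Both numbers are positive, because $0<\kappa_\pm<1/2$. Choose $e_2\ne0$ with
$Ze_2=(b/2)e_2$ and put $e_1=Xe_2$. Then $Ze_1=-(b/2)e_1$ and
$Xe_1=-\ell e_2$. In the basis $(e_1,e_2)$, and with the {\it boosted} momentum
$\tilde p=\mu\sinh(\theta+\theta_0)$ and its velocity $\tilde v$,
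Eq.~(\ref{sys}) becomes
\begin{equation}
\frac{d\Psi}{d\tilde p}=
\begin{pmatrix}-b\tilde v/2&1\\ -\ell&b\tilde v/2\end{pmatrix}\Psi .
\label{rest}
\end{equation}
This is the corresponding system for the equation
$(\partial_{\tilde p}^2-b\tilde v\,\partial_{\tilde p})\tilde g=-\ell\tilde g$,
which describes a {\it resting} gas with the same $m$ and $D$ at the
temperature $T/b$. Square integrability is preserved, since $d\tilde p/dp$ lies
between $e^{-\theta_0}$ and $e^{\theta_0}$. Consequently $\lambda'$ is a rate
of the moving gas if and only if $\ell$ is a rate of the resting gas at the
temperature $T/b$.

This correspondence also counts the modes. Eliminating the first component from
(\ref{rest}), and dropping the tildes, one finds that the nonzero resting rates
form the spectrum of
\begin{equation}
Q_b=-\partial_p^2+\frac{b^2v^2}4+\frac{b\mu^2}{2\varepsilon^3}.
\end{equation}
Its min--max values $\ell_n(b)\le b^2/4$, $n\ge1$, are continuous and
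increasing in $b$. Those below $b^2/4$ are simple eigenvalues. The potential of
$Q_b-b^2/4$ has the tail $-(b\mu)^2/(4p^2)$. For $b\mu>1$ this is beyond
Kneser's threshold $-1/(4p^2)$, so there are infinitely many such eigenvalues
\cite{RS}. For $b\mu\le1$ there are none, because
\begin{equation}
Q_b-\frac{b^2}4\ge b\mu\Bigl[-\partial_p^2-\frac1{4\varepsilon^2}
+\frac\mu{2\varepsilon^3}\Bigr]\ge0 .
\end{equation}
The last inequality holds since the bracket annihilates the positive function
$\sqrt{\varepsilon+\mu}$.

As $\lambda'$ grows from $0$ to $\lambda_c'$, the sum $\kappa_++\kappa_-$
decreases and the difference $2\chi/(\kappa_++\kappa_-)$ increases. Hence $b$
decreases from $1$ to
\begin{equation}
b_c=\sqrt{(2+V)/(2+2V)},
\end{equation}
while $\ell$ increases from $0$ to $b_c^2/4$. Thus $\ell-\ell_n(b)$ increases
strictly from a negative value. It has one zero below $\lambda'_c$ if
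$\ell_n(b_c)<b_c^2/4$, and none otherwise. The zeros are ordered by $n$. Since
$\ell=\Gamma\lambda'+(1-b^2)/4$, the exact transformation law is
\begin{equation}
\Gamma\lambda_n'=\ell_n(b_n)-(1-b_n^2)/4,
\label{law}
\end{equation}
where $b_n$ is the value of $b$, Eq.~(\ref{lb}), at $\lambda'=\lambda_n'$.
Each mode has its {\it own} temperature $T/b_n$, and these temperatures
increase strictly with $n$ between $T$ and $T/b_c$. There are infinitely many
discrete modes if
\begin{equation}
(m\beta)^2>2(1+V)/(2+V),
\label{thr}
\end{equation}
and otherwise none besides the equilibrium, the gap being exactly
$\lambda_c'$. For $1<m\beta<2/\sqrt3$ the whole family therefore disappears at
one critical velocity.

A general comparison with the resting gap $\lambda_1$ now follows,
\begin{equation}
\lambda_1'<\sqrt{1-V^2}\,\lambda_1\quad\mbox{for all $m$ and $d$}.
\label{slow}
\end{equation}
In 1D with $m>0$ one has $\lambda_1=\ell_1(1)$. Eq.~(\ref{law}) gives
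$\Gamma\lambda_n'<\ell_n(1)$ for every discrete mode. If there is none, then
$\Gamma\lambda_c'=1/(4+4V)<b_c^2/4=\ell_1(b_c)\le\lambda_1$. For $m=0$ it is
enough to recall that $\lambda_1=1/4$ in 1D \cite{G1}. For $d\ge2$ the
attractive Coulomb tail of $H_0$ makes $\lambda_1$ an eigenvalue. By rotational
symmetry it has an eigenfunction $g$ which is even in $p_x$. Then
$\langle g\rangle'=0$ and $\langle g^2\rangle'=\langle g^2\rangle$, so the
Rayleigh quotient of $g$ for $-{\cal L}'$ is $\lambda_1/\Gamma$. It is not the
minimum, because $g$ is not an eigenfunction of ${\cal L}'$.

Finally we compute the correlation times for $m=0$ and any $d$. For
$\langle F\rangle'=0$ the integral of the normalized stationary autocorrelation
is ${\tt T}'=\langle Fh\rangle'/\langle F^2\rangle'$, where $-{\cal L}'h=F$
\cite{JR}. The elementary identities
\begin{gather}
-{\cal L}p_i=v_i,\qquad -{\cal L}(p_ip_j)=2(v_ip_j-\delta_{ij}),\nonumber\\
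-{\cal L}(\varepsilon p_i)=2p_i-(d+1)v_i
\label{ids}
\end{gather}
show that for $F_\parallel=p_x'+(d+1)\Gamma V$ and $F_\perp=p_y$ the solutions
are
\begin{equation}
h_\parallel=\frac{\varepsilon'p_x'+(d+1)p_x}2,\quad
h_\perp=\frac{p_y[\varepsilon'+(d+1)\Gamma]}2 .
\end{equation}
The averages factorize, with $\langle\varepsilon^n\rangle=(d+n-1)!/(d-1)!$,
$\langle v_x^2\rangle=1/d$, and
$\langle v_x^4\rangle=3\langle v_x^2v_y^2\rangle=3/[d(d+2)]$. They give
$\langle F_\parallel^2\rangle'=(d+1)\Gamma^2(1+V^2)$,
$\langle F_\perp^2\rangle'=d+1$, and, in physical units,
\begin{gather}
{\tt T}'_\parallel=\frac{2d+3+(2d+8)V^2+V^4}
{2\gamma\beta\,(1+V^2)\sqrt{1-V^2}},\nonumber\\
{\tt T}'_\perp=\frac{2d+3+V^2}{2\gamma\beta\sqrt{1-V^2}} .
\label{times}
\end{gather}
Both exceed the dilated resting value. For $d=1$ and $V=0$ the value
$5/(2\gamma\beta)$ of Ref.~\cite{Z} is recovered. The $V$-dependence given in
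Eq.~(33) of that paper needs a correction even within its own convention
($\sigma=0$, $t=\Gamma t'$). There $F\propto p-V(|p|-1)$, and Eqs.~(\ref{ids})
give $\partial_ph\propto1+|p|-Vp$ with the same factor. The result is
$(\gamma\beta)^{-1}\sqrt{1-V^2}\,(5+2V^2)/(2+V^2)$.

To conclude, the moving relativistic gas is not a resting gas at another
temperature. For every mass and dimension this holds both for the equilibrium
relations (\ref{thermo}) and for the kinetics (\ref{gen}), and the slowest
relaxation is strictly slower than the Lorentz dilatation predicts,
Eq.~(\ref{slow}). For massless particles in $d\ge2$ the spectrum is given by
Eq.~(\ref{disp}) at any wave number and by Eq.~(\ref{mov}) in any frame. In 3D
this yields the critical velocities (\ref{crit}), the gap (\ref{gap}), the
propagator (\ref{prop}), and the correlation times (\ref{times}). For massive
particles in 1D the single transformed temperature is replaced by the mode
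dependent law (\ref{law}), with the sharp threshold (\ref{thr}). The resting
rates $\ell_n$ which enter that law, and the individual rates of massive
particles in $d\ge2$, have not been obtained in closed form.

\end{document}
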